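# Frequency Arithmetic and the Absence of Localization in Singular Non-Hermitian Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Hatano-Nelson ring with hopping amplitudes $|t+\mu\cos(2\pi\alpha n+\theta)|^{\pm p}$ in the singular regime $|\mu|\ge|t|$, where a localization transition at finite $p$ was recently reported. We prove that this transition does not exist. For every irrational frequency, every $p>0$ and almost every phase, the inverse participation ratio tends to zero. The lower fractal dimension lies between $c(p)/\tau$ and $1/\tau$, where $c(p)>0$ and $1+\tau$ is the irrationality exponent of $\alpha$. It therefore vanishes exactly at Liouville frequencies, and it is positive at the golden mean for every $p$. When the continued-fraction denominators grow faster than exponentially, it equals $1/(2\tau)$. In particular, Euler's number gives $D_2=1/2$ for all $p$ and all singular modulations. The phase-averaged gap between the highest landscape value and the one of any fixed rank is asymptotically bounded by a universal multiple of $p$, which excludes a super-logarithmic gap law.

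## I. Introduction

In one dimension, arbitrarily weak random potentials localize waves, whereas the Aubry-André potential must exceed a finite strength [1,2]. Nonreciprocal hopping offers another route. An imaginary gauge field multiplies the wave function by a real envelope [3], which in an open chain produces the non-Hermitian skin effect [4]. On a ring the uniform part of the field drops out of the envelope, and only its accumulated fluctuations can confine a state.

These fluctuations do confine it when the field is random [5], or when the envelope is a quasiperiodic function with sufficiently strong poles [6]. For a hopping proportional to a pure cosine, Chen *et al.* obtained the exact envelope and found $D_2\approx0.61$ numerically [7]. Tong, Ding and Yang introduced the family studied here and showed that the logarithm of its envelope has variance $g\ln L$, with a stiffness $g\propto p^2$ [8]. They further concluded that the states localize for $g>1/2$, which includes the golden mean with $p\ge2$. They also proposed that the $j$th highest landscape value lies below the maximum by an amount proportional to $(\ln j)^\gamma$, with $\gamma>1$.

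The envelope is related to the Sudler product $\prod_{j\le n}|2\sin\pi j\alpha|$ [9], whose logarithmic variance was computed by Borda [10]. The closest rigorous work is that of Aistleitner and Borda [11]. They showed that each large partial quotient $a_k$ multiplies the effective number of near-maximal Sudler products by a factor of order $\sqrt{a_k}$. This anticipates the value $1/2$ found below, and we use their method of comparing with a rational frequency through a cotangent sum. Their theorem concerns one zero and one phase, and it assumes that $(\ln a_k)/a_{k+1}$ is bounded. It involves no ring closure, and for small partial quotients its error is as large as the effect.

We treat every irrational frequency and find that neither the threshold nor the gap law of Ref. [8] holds in the thermodynamic limit. The criterion for a vanishing dimension is arithmetic and does not involve $p$. The proof rests on a one-sided estimate: on most scales, stepping backward by a continued-fraction denominator lowers the landscape by a bounded amount at most. Using such returns to exclude localization goes back to Gordon [12]. Here we combine them across scales to obtain a power of $L$.

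Section II defines the model and its scales. Section III establishes the dimension bounds, Sec. IV treats the gaps, and Sec. V summarizes. The technical estimates are proved in the Appendixes.

## II. Model and continued-fraction scales

On a ring of $L$ sites, let

$$H=\sum_{n=1}^{L}\left(e^{h_n}c^\dagger_{n+1}c_n+e^{-h_n}c^\dagger_nc_{n+1}\right),\qquad h_n=p\ln|t+\mu\cos2\pi x_n|, \tag{1}$$

with $x_n=n\alpha+\theta/2\pi$. We take $\alpha\in(0,1)$ irrational, $p>0$, and $|\mu|\ge|t|$ with $\mu\ne0$. We discard the countably many phases for which $t+\mu\cos2\pi x_n=0$ for some $n$.

Let $\bar h_L$ be the mean of $h_1,\dots,h_L$, and let $\xi_n=\sum_{j=1}^{n-1}(h_j-\bar h_L)$. Substitution shows that $e^{\xi_n+2\pi imn/L}$, $0\le m<L$, are right eigenvectors, with energies $2\cosh(\bar h_L-2\pi im/L)$ [7,8]. They all have the envelope $e^{\xi_n}$.

Choose $\zeta$ with $\cos2\pi\zeta=-t/\mu$, and set

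$$f(x)=\ln|2\sin\pi(x-\zeta)|+\ln|2\sin\pi(x+\zeta)|.$$

This function has mean zero, and $h_n=p\ln|\mu/2|+pf(x_n)$. Thus $\xi_n=pu_n$, where

$$u_1=0,\qquad u_{n+1}-u_n=f(x_n)-\eta,\qquad \eta=\frac1L\sum_{n=1}^Lf(x_n). \tag{2}$$

Equation (2) defines $u_n$ for all $n\in\mathbb Z$, and $u_{L+1}=0$. We call $\eta$ the drift and the bond between sites $L$ and $1$ the seam.

Let $u_*=u_{n_*}$ be the maximum of $u_n$ over $1\le n\le L$. The inverse participation ratio obeys

$$\mathrm{IPR}=\frac{\mathcal N_{4p}}{\mathcal N_{2p}^2}\le\frac1{\mathcal N_{2p}},\qquad \mathcal N_\beta=\sum_{n=1}^Le^{\beta(u_n-u_*)}. \tag{3}$$

We write $D_2^-$ and $D_2^+$ for the lower and upper limits of $D_2(L)=-\ln\mathrm{IPR}/\ln L$.

Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $r_k/q_k$, with $q_0=1$, and put $\delta_k=q_k\alpha-r_k$. We use the standard facts [13]

$$\frac1{2q_{k+1}}<|\delta_k|<\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k,\qquad \sum_{j\le k}q_j\le4q_k,\qquad a_1\cdots a_k\le q_k.$$

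Two exponents describe the frequency:

$$\tau=\limsup_{k\to\infty}\frac{\ln q_{k+1}}{\ln q_k},\qquad \lambda=\liminf_{k\to\infty}\frac{\ln q_k}{k}. \tag{4}$$

Liouville numbers are those with $\tau=\infty$. Quadratic irrationals and almost all numbers have $\tau=1$. We put $\Phi(\lambda)=\ln(2+\lambda)/\lambda$, with $\Phi(\infty)=0$.

Throughout, $c$ and $C$ denote positive absolute constants, and a subscript indicates dependence on a parameter. In statements about $L\to\infty$, the symbols $O$ and $o$ may depend on all fixed parameters. The distance to the nearest integer is $\|\cdot\|$.

To level $k$ we attach the quantities

$$\rho_k=\frac{q_{k+1}}{q_k},\qquad A_k=1+\sum_{l=0}^{k-1}2^{-l/2}\ln a_{k-l},\qquad \epsilon_k=\frac{A_k}{\rho_k}.$$

They satisfy $1\le A_k\le1+\ln q_k$ and $\ln\rho_k\le A_{k+1}$. Summing the geometric series and using $q_N\ge2^{(N-1)/2}$ gives, for $N\ge2$,

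$$\sum_{k\le N}A_k\le10\ln q_N. \tag{5}$$

Concavity of the logarithm then gives, as $N\to\infty$,

$$\sum_{k\le N}(1+\ln A_k)\le[C\Phi(\lambda)+o(1)]\ln q_N. \tag{6}$$

Call level $k$ *good* if $A_k\le20\sqrt{\rho_k}$. Any other level has $\ln\rho_k\le\sqrt{\rho_k}<A_k/20$, so Eq. (5) implies

$$\sum_{k<N,\ k\ \mathrm{good}}\ln\rho_k\ge\tfrac12\ln q_N. \tag{7}$$

In particular, every irrational has infinitely many good levels, and $\epsilon_k\le20$ on each of them.

## III. Singular landscape and fractal dimension

**Theorem 1.** *Fix an irrational $\alpha$ and $|\mu|\ge|t|$. For almost every $\theta$ and every $p>0$, the following hold.*

*(a) $\mathrm{IPR}\to0$ as $L\to\infty$.*

*(b) The lower dimension satisfies*

$$\frac{c\,e^{-Cp}}{\tau}\le D_2^-\le\frac1\tau. \tag{8}$$

*Hence $D_2^-=0$ if and only if $\alpha$ is a Liouville number.*

*(c) If $\tau<\infty$, then*

$$\left|\tau D_2^--\tfrac12\right|\le C_p\,\Phi(\lambda). \tag{9}$$

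*If $\tau=1$, the same bound holds for $D_2^+$.*

*(d) Along the sizes $L=q_k$, $\liminf D_2(L)\ge ce^{-Cp}$, even for Liouville $\alpha$.*

*(e) If $\alpha$ lies outside a set of measure zero, then $D_2^-\ge c/(1+p)$.*

At the golden mean, part (b) gives a power-law decay of the IPR for every stiffness. When $\lambda=\infty$, part (c) gives the exact value

$$D_2^-=\frac1{2\tau}. \tag{10}$$

For example, $e-2=[0;1,2,1,1,4,1,1,6,\dots]$ has $\tau=1$ and $\lambda=\infty$, so $D_2(L)\to1/2$. The choice $a_{k+1}=\lceil kq_k^{\tau-1}\rceil$, $k\ge1$, realizes Eq. (10) for any finite $\tau$.

### A. Steps of one denominator

A step of length $q_k$ changes the landscape by

$$u_{n+q_k}-u_n=\ln G_k(x_n)-q_k\eta,\qquad \ln G_k(x)=\sum_{j=0}^{q_k-1}f(x+j\alpha). \tag{11}$$

Define the comparison function and its phase by

$$\Gamma_k(y)=|2\cos2\pi y-2\cos2\pi q_k\zeta|,\qquad y_n=q_kx_n+\tfrac12(q_k-1)\delta_k.$$

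Modulo one, $y_n$ advances by $\delta_k$ per site. We omit the level index when only one level is involved. The next two lemmas are proved in Appendix A.

**Lemma 1.** *Let $d=\min\|x+j\alpha\pm\zeta\|$, the minimum being over $0\le j<q$ and both signs. Then*

$$6\ln\min(1,qd)-C(1+\epsilon)\le\ln G(x)\le C(1+\epsilon). \tag{12}$$

*If $\epsilon\le1/2$, then for all integers $n$ and $i$,*

$$|G(x_{n+iq})-\Gamma(y_n)|\le C\epsilon+4\pi|i|/\rho. \tag{13}$$

**Lemma 2.** *Assume $q|\eta|\le1$. There are absolute constants $c_1,C_1,C_2$ such that the following hold at every site $n$.*

*(i) $u_{n-q}\ge u_n-C(1+\epsilon)$.*

*(ii) If $J\ge1$ is an integer and $J^2\epsilon\le c_1$, then for one of the two signs, $u_{n\pm jq}\ge u_n-C_1J^2\epsilon$ for all $0\le j\le J$.*

*(iii) If $C_2(\epsilon+q|\eta|)\le b\le1$ and $|\Gamma(y_n)-1|\ge b$, then $u_{n+iq}\ge u_n+cb^2\rho$ for some integer $|i|\le\rho$.*

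Part (i) explains why the freezing of random log-correlated fields [14] does not occur here. In such a field, a distant translate of the highest peak is an ordinary point. In the quasiperiodic landscape, the fine structure that built the peak repeats one denominator earlier.

*Proof of Theorem 1(a).* We show that $\mathcal N_\beta\to\infty$ whenever $\eta\to0$. By the ergodic theorem, this covers almost every phase.

Suppose that $\mathcal N_\beta$ is bounded along a sequence of sizes. If $n_*$ is unbounded, Lemma 2(i) at the good levels gives arbitrarily many sites $n_*-q_k$ in the ring with $u\ge u_*-C$. If $n_*$ is bounded, then $u_*$ is bounded. Since $u_{L+1}=0$, arbitrarily many sites $L+1-q_k$ then have $u\ge-C$. Both cases contradict the supposition. ∎

The phase-averaged IPR also tends to zero, by dominated convergence.

Some exceptional phases must be excluded. At fixed $L$, let $x_L\to\zeta$. Then $\eta\to-\infty$, and $u$ rises without bound across all but at most two bonds, so the weight collects on at most two sites. The limiting phases for $L\ge L_0$ are dense for every $L_0$. By Baire's theorem, $\limsup\mathrm{IPR}\ge1/3$ on a dense $G_\delta$ set of phases.

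### B. Lower bounds on the dimension

By the Borel-Cantelli lemma, almost every phase satisfies

$$\|x_n\pm\zeta\|\ge\frac{c_\theta}{(|n|+2)\ln^2(|n|+2)}\qquad\text{for all }n\in\mathbb Z. \tag{14}$$

We fix such a phase. For large $L$, Eq. (12) gives

$$|\ln G_k(x_n)|\le C\ln L\qquad(q_k\le L,\ |n|\le3L). \tag{15}$$

The greedy expansion $L=\sum_kb_kq_k$ has $O(\ln L)$ terms, with $b_k\le\min(\rho_k,L/q_k)$. For any $\tau'>\tau$ we have $\rho_k=O(q_k^{\tau'-1})$, and hence $b_k=O(L^{1-1/\tau'})$. Equation (15) therefore gives $|\eta|\le L^{-1/\tau+o(1)}$ when $\tau<\infty$. For $L=q_k$ it gives $|\eta|\le C(\ln L)/L$.

Consequently, the condition

$$|\eta|\le L^{-\kappa'}\quad\text{and}\quad\text{some }q_k\text{ lies in }(L^{\kappa'},L] \tag{16}$$

holds for all large $L$ if $\kappa'<1/\tau$. It holds for all large denominators $L$ if $\kappa'<1$.

The maximum may lie near the seam, where some steps would leave the ring. The following lemma, proved in Appendix B, supplies starting points away from it.

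**Lemma 3.** *Fix $0<\kappa<\kappa'<1$, and let $L$ be large and satisfy Eq. (16). There is a level $N$ with $q_N\le L^{\kappa'}$ and $L^\kappa<q_{N+1}\le L$ that has the following properties, where $T=L^\kappa/q_N$.*

*(i) Every site within distance $4q_N$ of $[1,L]$ has $u\le u_*+C\ln\ln L$.*

*(ii) The interval $[1+5q_N,L-5q_N]$ contains at least $\max(1,\sqrt T/\ln^2L)$ sites, at least $10q_N$ apart, with $u\ge u_*-C\ln\ln L$.*

We grow a tree from each site in (ii). Choose a set $\mathcal K$ of levels below $N$, and integers $0\le J_k\le\rho_k$, such that

$$2\sum_{k'\in\mathcal K,\ k'<k}J_{k'}q_{k'}<q_k\qquad\text{for all }k\in\mathcal K. \tag{17}$$

Go through these levels in decreasing order. At level $k$, replace each current site $n$ by the sites $n\pm jq_k$, $0\le j\le J_k$, with the sign supplied by Lemma 2(i) or (ii). Let $\ell_k$ be the corresponding bound on the drop in $u$.

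Two paths that first differ at level $k$ cannot meet again, by Eq. (17). The total displacement is at most $4q_N$, so different trees are disjoint and remain in the ring. Therefore

$$\mathcal N_\beta\ge(\ln L)^{-O(1)}\max(1,\sqrt T)\prod_{k\in\mathcal K}\left(1+J_ke^{-\beta\ell_k}\right). \tag{18}$$

If the product is at least $q_N^{\nu-o(1)}$ with $0\le\nu\le1/2$, Eq. (18) gives $\mathcal N_\beta\ge L^{\kappa\nu-o(1)}$. We make two choices of tree.

*Sparse tree.* By Eq. (7), the good levels below $N$ in some residue class modulo 7 have $\sum\ln\rho_k\ge\frac1{14}\ln q_N$. Take these as $\mathcal K$. Equation (17) holds because $q_{k-7i+1}\le8^{-i}q_k$.

If $\rho_k$ exceeds a large absolute constant, use Lemma 2(ii) with $J_k=\lfloor\rho_k^{1/5}\rfloor$. This is allowed because $J_k^2\epsilon_k\le20\rho_k^{-1/10}$. Otherwise use Lemma 2(i) with $J_k=1$. In both cases $\ell_k\le C$ and $\ln(1+J_k)\ge c\ln\rho_k$.

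Since $\ln(1+Jz)\ge z\ln(1+J)$ for $0\le z\le1$, we may take $\nu=ce^{-C\beta}$. Letting $\kappa$ approach $1/\tau$, or $1$ for the sizes $q_k$, proves the lower bound in Eq. (8) and part (d).

*Full tree.* Use every level below $N$, with

$$J_k=\left\lfloor\sqrt{\frac{c_2}{(1+\beta)\epsilon_k}}\right\rfloor,\qquad c_2=\min\left(c_1,\frac1{100},\frac{\ln2}{C_1}\right).$$

Then $J_k\le\rho_k/10$, which implies Eq. (17). Lemma 2(ii) applies whenever $J_k\ge1$, and it gives $\beta\ell_k\le\ln2$. Each factor in Eq. (18) is thus at least $1+J_k/2\ge c_\beta\sqrt{\rho_k/A_k}$. With Eq. (6), we obtain for $\tau<\infty$

$$\liminf_{L\to\infty}\frac{\ln\mathcal N_\beta}{\ln L}\ge\frac1\tau\left[\frac12-C_\beta\Phi(\lambda)\right]. \tag{19}$$

The full tree also proves part (e). For almost every $\alpha$, Lévy's theorem gives $N^{-1}\ln q_N\to\pi^2/(12\ln2)<1.2$, and so $\tau=1$. By Eq. (5), for large $N$ at least half of the levels $k<N$ have $A_k\le24$. Such a level has $J_k\ge1$ whenever $a_{k+1}\ge m=\lceil24(1+\beta)/c_2\rceil$.

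The number $A_k$ depends only on $a_1,\dots,a_k$. Given these, the Lebesgue probability that $a_{k+1}\ge m$ is $(1+s)/(m+s)\ge1/m$, where $s=q_{k-1}/q_k$. By the strong law for bounded martingale differences, the levels with $J_k\ge1$ almost surely have lower density at least $1/(2m)$. Each contributes a factor of at least $3/2$, so we may take $\nu=c/(1+\beta)$.

### C. Upper bounds on the dimension

For an interval $I$ of sites, write $Z(I)=\sum_{n\in I}e^{\beta u_n}$. Appendix C proves the following counterpart of the full-tree bound.

**Lemma 4.** *Suppose $q_N|\eta|\le2$. Let $I$ be an interval of $q_N$ sites and $I^+$ its $4q_N$-neighborhood. Then, as $N\to\infty$,*

$$Z(I)\le q_N^{\,1/2+C_\beta\Phi(\lambda)+o(1)}\max_{n\in I^+}e^{\beta u_n}. \tag{20}$$

*The case $\tau=1$.* The upper bound in Eq. (8) is trivial. Take $N$ from Lemma 3, so that $q_N\ge L^{\kappa-o(1)}$. Cover the ring by at most $L/q_N+1$ subintervals of length $q_N$. Apply Eq. (20) and Lemma 3(i), and let $\kappa\to1$. This gives

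$$\mathcal N_\beta\le L^{1/2+C_\beta\Phi(\lambda)+o(1)}.$$

Together with Eqs. (3) and (19), this proves part (c) for $\tau=1$.

*The case $\tau>1$, including $\tau=\infty$.* We find sizes at which the weight collects next to the seam. Choose a sequence of levels $N$ with $\ln q_{N+1}/\ln q_N\to\tau$. Along it, $\rho\to\infty$ and $\epsilon\to0$.

There is an arc $W$ of length $1/12$ on which $1\le\Gamma\le4$ and $\ln\Gamma$ increases, at rate at least one, in the direction in which $y_n$ moves. If $\cos2\pi q\zeta\ge0$ and $\delta>0$, take $W=[1/3,5/12]$. The other cases follow from $y\to y+1/2$ and $y\to-y$.

Let $E_N$ be the set of phases for which $y_1$ lies in the second quarter of $W$, counted in the direction of motion. This set has period $2\pi/q_N$ and relative measure $1/48$. Hence $|X\cap E_N|\to|X|/48$ for every measurable set $X$. Taking for $X$ the phases that avoid all $E_N$ beyond a given index shows that almost every phase lies in infinitely many $E_N$.

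For such an $N$, take $L=mq$ with $m=\lfloor\rho/25\rfloor$. The phase $y_n$ travels a distance $\Lambda=L|\delta|\in[1/51,1/25]$ along the ring. It stays in $W$ for $-4q\le n\le L+4q$.

Let $\chi(s)$ be the value of $\ln\Gamma$ at distance $s$ from $y_1$ in the direction of motion, and let $\bar\chi$ be its mean over $[0,\Lambda]$. Equations (2), (11) and (13) give, uniformly in this range of $n$,

$$q\eta=\bar\chi+o(1),\qquad u_{n+q}-u_n=\chi\big((n-1)|\delta|\big)-\bar\chi+o(1). \tag{21}$$

In particular, $q|\eta|\le2$.

Since $\chi'\ge1$, the mean of $\chi$ over $[0,s]$ is at most $\bar\chi-\Lambda/4$ for $s\le\Lambda/2$. Its mean over $[\Lambda-s,\Lambda]$ is at least $\bar\chi+\Lambda/4$. Summing Eq. (21), we find for $0\le i\le m/2$ that

$$u_{n+iq}\le u_n-ci\quad(1\le n\le q),\qquad u_{n-iq}\le u_n-ci\quad(L-q<n\le L).$$

The first and last $q$ sites therefore carry a fraction at least $c_\beta$ of $Z([1,L])$. With $\beta=2p$, the Cauchy-Schwarz inequality gives $\mathrm{IPR}\ge c_p/q_N$. Since $\ln L\sim\ln q_{N+1}$, this proves $D_2^-\le1/\tau$.

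The steps in Eq. (21) are bounded, so $u\le u_*+C$ within distance $4q$ of the ring. For finite $\tau$, applying Lemma 4 to the two end intervals gives

$$\mathcal N_\beta\le L^{[1/2+C_\beta\Phi(\lambda)]/\tau+o(1)}$$

along these sizes. Combining this with Eqs. (3) and (19) proves Eq. (9) and completes the proof of Theorem 1. ∎

## IV. Extreme-value gaps

Order the values $\xi_1,\dots,\xi_L$ as $M_1\ge M_2\ge\cdots$, and let $\Delta M_j=M_1-M_j$. The law proposed in Ref. [8] is $\Delta M_j\propto p(\ln j)^\gamma$ for $1\ll j\ll L$, with $\gamma>1$ and a size-independent amplitude. It fails both at fixed rank and at ranks that grow as a power of $L$.

**Theorem 2.** *For every irrational $\alpha$, every $|\mu|\ge|t|$ and every fixed rank $j$,*

$$\limsup_{L\to\infty}\langle\Delta M_j\rangle_\theta\le Cp, \tag{22}$$

*where $C$ does not depend on $j$. If $\tau<\infty$, then for almost every $\theta$ and all large $L$,*

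$$\Delta M_j\le Cp\,(\ln j+\ln\ln L)\qquad\text{for all }j\le L^{c/\tau}. \tag{23}$$

*Proof.* Fix $j$ distinct denominators $q_k$ of good levels, and let $Q$ be the largest. If $n_*>Q$, Eqs. (11) and (12) show that the $j$ sites $n_*-q_k$ have $u\ge u_*-C-Q|\eta|$.

If $n_*\le Q$, fix a further good denominator $q>Q$, with associated function $G$. For large $L$, the $j$ sites $n_*+q-q_k$ lie in the ring and satisfy

$$u\ge u_*-C-2q|\eta|-\max_{1\le n\le Q}|\ln G(x_n)|.$$

The function $\ln G$ has mean zero and is at most $C$, so its $L^1$ norm is at most $2C$. Moreover,

$$\ln G(x_{n+1})-\ln G(x_n)=f(x_n+q\alpha)-f(x_n).$$

The phase average of the maximum is therefore at most $2C+Q\int_0^1|f(x+q\alpha)-f(x)|\,dx$. The last term is below one if $q$ is chosen large enough. Finally, $\langle|\eta|\rangle_\theta\to0$ by the mean ergodic theorem. This proves Eq. (22).

For Eq. (23), use the sparse trees with $\kappa=1/(2\tau)$ and $\kappa'=3/(4\tau)$. Together they have at least $L^{c/\tau}$ leaves. Each level at least doubles the number of sites and lowers $u$ by at most $C$. Stop after $\lceil\log_2j\rceil$ levels, or when the levels are exhausted. This leaves at least $j$ distinct sites with $u\ge u_*-C(\ln j+\ln\ln L)$. ∎

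An exponent $\gamma>1$ fitted at finite size can therefore describe only a crossover.

## V. Summary

The singular Hatano-Nelson ring has no stiffness-driven localization transition. For almost every phase, its IPR vanishes at every irrational frequency and every modulation power. The lower fractal dimension is proportional to $1/\tau$ within $p$-dependent constants, and it equals $1/(2\tau)$ when the denominators grow superexponentially. It vanishes precisely at Liouville frequencies, where certain ring sizes draw the weight to the seam. The same returns that prevent localization also keep the extreme-value gaps small.

These results leave the logarithmic variance of Ref. [8] intact. They do not determine the value of $D_2$ at the golden mean or its optimal dependence on $p$. The bound $ce^{-Cp}$ is small at large $p$, and it does not say how long a ring must be for the decay to become visible.

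## Appendix A: Estimates over one denominator

*Proof of Lemma 1.* The function $G(x)$ equals $P(x+\zeta)P(x-\zeta)$, where

$$P(x)=\prod_{j=0}^{q-1}|2\sin\pi(x+j\alpha)|.$$

We estimate $P$, writing $d$ for the distance of its orbit points from the integers.

Put $\tilde x=x+(q-1)\delta/(2q)$. Then

$$x+j\alpha=\tilde x+\frac{jr}{q}+\delta\,S\!\left(\frac{j+1/2}{q}\right),$$

where $S(z)=\{z\}-1/2$ is the sawtooth function. Modulo one, the points $\tilde x+jr/q$ form the grid $z_s=(s+w)/q$, with $-q/2<s\le q/2$, $|w|\le1/2$ and $w\equiv q\tilde x$.

Let $e_s$ be the displacement attached to $z_s$, so that $|e_s|<1/(2q\rho)$. Since $r_kq_{k-1}\equiv\pm1\pmod{q_k}$, we have

$$e_s=\delta\,S(z'\pm s\omega),\qquad \omega=q_{k-1}/q_k=[0;a_k,\dots,a_1],$$

for some $z'$ and a fixed sign. The product formula for the sine gives

$$K:=\prod_{s\ne0}|2\sin\pi z_s|=\frac{\sin\pi w}{\sin(\pi w/q)}\in[2q/\pi,\,q].$$

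Expanding the logarithm of each factor with $s\ne0$ to first order, we obtain

$$P(x)=K\,|2\sin\pi(z_0+e_0)|\,\exp\Big(\Sigma+\sum_{s\ne0}R_s\Big),\qquad \Sigma=\sum_{s\ne0}e_s\,\pi\cot\pi z_s, \tag{A1}$$

where $R_s$ is the remainder. The prefactor lies between $cqd$ and $2\pi$. It differs from $|2\sin\pi w|$ by at most $\pi/\rho$.

For $s\ne0$ we have $\|z_s\|\ge(|s|-1/2)/q$. If $|s|\ge2$ or $\rho\ge2$, then $|e_s|\le\|z_s\|/2$, and Taylor's theorem gives $|R_s|\le C/(\rho s)^2$. At most two terms remain, with $|s|=1$ and $\rho<2$. For them the unperturbed factor is comparable to $1/q$, the perturbed factor lies in $[4d,C/q]$, and the linear term is bounded. Hence $\ln(qd)-C\le R_s\le C$.

It remains to show that $|\Sigma|\le C\epsilon$. We may assume $q\ge2$. The Denjoy-Koksma inequality [15] concerns a fraction $r'/Q$ in lowest terms with $|\omega-r'/Q|\le Q^{-2}$. It bounds the sum of a zero-mean periodic function over $Q$ consecutive points of an $\omega$-orbit by the total variation of the function. For $S$, this variation is $2$.

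Let $Q_0=1,Q_1,\dots,Q_k=q$ be the denominators of $[0;a_k,\dots,a_1]$. Expanding $m<q$ greedily in these shows that any $m$ consecutive values of $S$ have a sum of modulus at most

$$V(m)=2\sum_{l:\,Q_l\le m}\min(a_{k-l},\,m/Q_l).$$

Now sum by parts, separately for $s>0$ and $s<0$. Successive cotangents differ by at most $Cq/s^2$, and the cotangents at the two ends of the range are bounded. Thus

$$|\Sigma|\le Cq|\delta|\Big(1+\sum_{m<q}\frac{V(m)}{m^2}\Big)\le\frac C\rho\Big(1+\sum_{l<k}\frac{2+\ln a_{k-l}}{Q_l}\Big)\le C\epsilon.$$

The last step uses $Q_l\ge2^{(l-1)/2}$.

Equation (A1) now gives

$$3\ln\min(1,qd)-C(1+\epsilon)\le\ln P\le C(1+\epsilon),$$

which proves Eq. (12).

If $\epsilon\le1/2$, then $\rho\ge2$, and Eq. (A1) shows that $P(x)$ is within $C\epsilon$ of $|2\sin\pi q\tilde x|$. Multiplying the two factors gives $|G(x_n)-\Gamma(y_n)|\le C\epsilon$. The function $\Gamma$ is $4\pi$-Lipschitz, and a step of $q$ sites moves $y_n$ by less than $1/\rho$. Equation (13) follows. ∎

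*Proof of Lemma 2.* Part (i) follows from Eqs. (11) and (12).

For part (ii), Eq. (13) and $1/\rho\le\epsilon$ give

$$|G(x_{n+iq})-G(x_n)|\le CJ\epsilon\qquad(|i|\le J).$$

The number $e^{q\eta}$ lies in $[1/e,e]$. If $G(x_n)\ge e^{q\eta}$, each of $J$ forward steps changes $u$ by at least $\ln(1-CJ\epsilon)$. Otherwise, each of $J$ backward steps changes it by at least $-\ln(1+CJ\epsilon)$. For small $c_1$, the total drop is at most $C_1J^2\epsilon$.

For part (iii), let $m=\lfloor b\rho/30\rfloor$. Since $b\rho\ge C_2$, we have $m\ge b\rho/60$ for large $C_2$. By Eq. (13), the numbers $G(x_{n+iq})-1$ with $|i|\le m$ have a common sign and modulus at least $b/2$. The increments in Eq. (11) then have that sign and modulus at least $b/3-q|\eta|\ge b/4$. Taking $m$ steps uphill proves the claim. ∎

## Appendix B: The seam

*Proof of Lemma 3.* Consider the levels with $q_k\le L^{\kappa'}$ and $q_{k+1}>L^\kappa$. They satisfy

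$$\sum\ln\rho_k\ge(\kappa'-\kappa)\ln L,\qquad \sum\epsilon_k\ln\rho_k\le\sum A_k\le10\ln L.$$

One of them, $N$, therefore has $\epsilon_N\le10/(\kappa'-\kappa)$. Equation (16) gives $q_{N+1}\le L$ and $q_N|\eta|\le1$. We work at this level.

Take a site within $5q$ of either end of $[1,L]$, inside or outside the ring, and move it five steps toward the center. This lowers $u$ by at most $C\ln\ln L$. At the right end, that follows from Lemma 2(i). At the left end, it follows from the lower bound in Eq. (12), because Eq. (14) gives $qd\ge c_\theta'/\ln^2L$ for the sites involved.

This proves (i). It also proves (ii) when $T<\ln^4L$, since one site then suffices: take $n_*$, moved inward if necessary.

Now suppose $T\ge\ln^4L$, and put $\sigma=\sqrt{(\ln L)/T}$, which tends to zero. Then

$$\rho>T,\qquad \epsilon\le2\sigma^2,\qquad q|\eta|\le\sigma^2,\qquad \sigma^2\rho\ge\ln L.$$

We claim that $|\Gamma(y_{n_*})-1|<C'\sigma$ for a large absolute constant $C'$.

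If not, Lemma 2(iii) gives a site within $q_{N+1}$ of $n_*$ with $u\ge u_*+cC'^2\sigma^2\rho$. If that site is outside the ring, a shift by $\pm q_{N+1}$ brings it inside, because $q_{N+1}\le L$. By Eq. (15), the shift changes $u$ by at most

$$C\ln L+q_{N+1}|\eta|\le C\sigma^2\rho.$$

For large $C'$, this contradicts the maximality of $u_*$ and proves the claim.

Equation (13) now gives $|G(x_{n_*+iq})-1|\le C\sigma$ for $|i|\le1/\sigma$. Each step in this range changes $u$ by at most $C\sigma$, so all these sites have $u\ge u_*-C$. Take those with $|i|=10,20,\dots$ on the side of $n_*$ that faces the center. They lie within $q/\sigma\le L^\kappa$ of $n_*$, and hence in the required interval. Their number is $\lfloor1/(10\sigma)\rfloor\ge\sqrt T/\ln^2L$. ∎

## Appendix C: Concentration at each level

*Proof of Lemma 4.* Fix $k<N$, so that $q|\eta|\le2/\rho$ at level $k$. Let $I$ be an interval of $q_{k+1}$ sites. Let $Z'$ be the largest weight of an interval of $q_k$ sites contained in the $q_{k+1}$-neighborhood of $I$. We show that

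$$Z(I)\le C_\beta\sqrt{\rho_k}\,A_kA_{k+1}\,Z'. \tag{C1}$$

Iterating from $k=N-1$ down to $k=0$ and using Eq. (6) then gives Eq. (20).

Put $b=BA_kA_{k+1}/\sqrt\rho$, with $B$ large depending on $\beta$. Let $b_0$ and $s_0$ be small absolute constants. If $b>b_0$, cover $I$ by at most $\rho+1\le2b\rho/b_0$ intervals of length $q$. This gives Eq. (C1).

Assume now that $b\le b_0$. Then $\rho$ is large and $\epsilon+q|\eta|\le3b/B$. Call a site *flat* if $|\Gamma(y_n)-1|<b$ and $y_n$ is at least $s_0$ away from both $0$ and $1/2$.

These conditions confine $y_n$ to at most four arcs of length $Cb$. On $I$, the phase $y_n$ makes less than one turn, in steps larger than $1/(2q_{k+1})$. The flat sites are therefore covered by $Cb\rho$ intervals of length $q$, and their weight is at most $Cb\rho Z'$.

We claim that every other site $n$ has a partner $n+iq$, $|i|\le\rho$, with

$$u_{n+iq}\ge u_n+cb^2\rho. \tag{C2}$$

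If $|\Gamma(y_n)-1|\ge b$, this is Lemma 2(iii).

Otherwise $y_n$ is within $s_0$ of $0$ or of $1/2$. Shifting $y$ by $1/2$ reverses the sign of $v=2\cos2\pi q\zeta$, so we may assume $|y_n|<s_0$. Since $v\le2$, the condition $|\Gamma(y_n)-1|<b$ forces $|v-1|\le C(b+s_0^2)$. At any site whose phase satisfies $|y|\le1/8$, Eq. (13) and $\ln G\le G-1$ then give

$$\ln G-q\eta\le-4\sin^2\pi y+C(b+s_0^2).$$

Take $\lfloor\rho/10\rfloor$ backward steps from $n$. Each moves the phase by between $1/(2\rho)$ and $1/\rho$. All of them have $|y|\le1/8$, and at least a third have $|y|\ge1/50$. For small $b_0$ and $s_0$, they raise $u$ by at least $c\rho$. This proves Eq. (C2).

Finally, $b^2\rho\ge B^2\ln\rho$. For large $B$, every site that is not flat thus has at most $\rho^{-2}$ times the weight of its partner. A site serves as a partner at most $2\rho+1$ times, and the partners are covered by at most $3\rho+1$ intervals of length $q$. The sites that are not flat contribute at most $12Z'$, and Eq. (C1) follows. ∎

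## References

[1] P. W. Anderson, Absence of diffusion in certain random lattices, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Analyticity breaking and Anderson localization in incommensurate lattices, Ann. Isr. Phys. Soc. **3**, 133 (1980).

[3] N. Hatano and D. R. Nelson, Localization transitions in non-Hermitian quantum mechanics, Phys. Rev. Lett. **77**, 570 (1996).

[4] S. Yao and Z. Wang, Edge states and topological invariants of non-Hermitian systems, Phys. Rev. Lett. **121**, 086803 (2018).

[5] S. Longhi, Erratic non-Hermitian skin localization, Phys. Rev. Lett. **134**, 196302 (2025).

[6] W. Wang and W. Yi, Singular localization in one-dimensional quasiperiodic lattices, arXiv:2612.34073.

[7] Z. Chen, M. Idrees, Y. Yang, X. Tong, and X. Yang, Quasiperiodic skin criticality in an exactly solvable non-Hermitian quasicrystal, Phys. Rev. B **113**, 235423 (2026).

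[8] X. Tong, Q. Ding, and X. Yang, Logarithmically correlated landscapes and localization in non-Hermitian quasicrystals, arXiv:2608.11700.

[9] D. S. Lubinsky, The size of $(q;q)_n$ for $q$ on the unit circle, J. Number Theory **76**, 217 (1999).

[10] B. Borda, On the distribution of Sudler products and Birkhoff sums for the irrational rotation, arXiv:2104.06716.

[11] C. Aistleitner and B. Borda, Maximizing Sudler products via Ostrowski expansions and cotangent sums, arXiv:2104.01379.

[12] A. Ya. Gordon, On the point spectrum of the one-dimensional Schrödinger operator, Usp. Mat. Nauk **31**(4), 257 (1976).

[13] A. Ya. Khinchin, *Continued Fractions* (University of Chicago Press, Chicago, 1964).

[14] D. Carpentier and P. Le Doussal, Phys. Rev. E **63**, 026110 (2001).

[15] M. R. Herman, Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations, Publ. Math. IHÉS **49**, 5 (1979).
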